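\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title{A short proof of the limit laws for random walks\\
on CAT(0) spaces with contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Keywords:} Random walks, CAT(0) spaces, Contracting isometries,
Central limit theorem.

\medskip
\noindent\textbf{Abstract:} We give a short, self-contained proof of the central
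limit theorem of Le~Bars and Choi for a group acting on a CAT(0) space with two
independent contracting isometries. It also yields convergence to the visual
boundary without moment assumption, uniqueness of the stationary measure and
positivity of the drift. Hyperbolic models, Poisson boundaries and pivotal times
are not needed. Their role is played by two applications of Azuma's inequality,
one reading the random word from the left and the other from the right.

\section{Introduction}

\subsection*{Random walks in non-positive curvature}

Throughout the text, $G$ is a countable group acting by isometries on a complete
CAT(0) space $(X,d)$ with basepoint $o$, and $\mu$ is a probability measure on
$G$. The random walk is $Z_n=\omega_1\cdots\omega_n$, where $Z_0=e$ and the
$\omega_i$ are independent with law $\mu$. We ask in which direction the points
$Z_no$ escape, at what speed, and with what fluctuations. There are two standing
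assumptions:
\begin{itemize}
\item $\mu$ is \emph{admissible}: the semigroup generated by $\supp\mu$ is $G$;
\item $G$ contains two independent contracting isometries (the definitions are
in Section~\ref{sec:geom}).
\end{itemize}
The space need not be proper or separable, and the action need not be proper. We
write $|x|=d(o,x)$ and $|g|=|go|$, and say that $\mu$ has finite $p$-th moment if
$\sum_g|g|^p\mu(g)<\infty$. The visual bordification is $\Xb=X\cup\bd X$.

\subsection*{Presentation of the results}

We reprove the following limit laws from the thesis of C.~Le~Bars
\cite[Th\'eor\`emes 1, 6, 2 and 7]{LeB23}. The first two require no moment.

\begin{ithm}[Convergence to the boundary]\label{thm:cv}
Almost surely, $Z_no$ converges to a point $z^+\in\bd X$.
\end{ithm}

\begin{ithm}[Uniqueness of the stationary measure]\label{thm:uniq}
The law $\nu$ of $z^+$ is the only Borel probability measure on $\Xb$ with
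$\mu*\nu=\nu$.
\end{ithm}

\begin{ithm}[Positivity of the drift]\label{thm:drift}
The limit $\lambda=\lim_n\frac1n\E|Z_n|$ exists in $(0,\infty]$. If $\mu$ has
finite first moment, then $\lambda<\infty$ and $\frac1n|Z_n|\to\lambda$ almost
surely.
\end{ithm}

These lead up to the main theorem, which is also the subject of \cite{LeB26}.

\begin{ithm}[Central limit theorem]\label{thm:clt}
If $\mu$ has finite second moment, then $\frac1{\sqrt n}(d(o,Z_no)-n\lambda)$
converges in law to a centred Gaussian law of variance $\sigma^2>0$.
\end{ithm}

We also recover Le~Bars's integral formula for $\sigma^2$
(Proposition~\ref{prop:formula}). We do not discuss the other topics of the
thesis, namely the boundaries of the hyperbolic models, the proportion of
contracting elements, and affine buildings.

Two routes to Theorem~\ref{thm:clt} are known to us. Le~Bars transfers the walk
to a hyperbolic model of Petyt, Spriano and Zalloum \cite{PSZ22}, applies
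boundary theory and Gou\"ezel's exponential bounds \cite{Gou22} there, and
concludes with the cocycle method of Benoist and Quint \cite{BQ16}. The route of
I.~Choi \cite{Cho22} is more direct. He builds large Schottky sets, proves
alignment lemmas for chains of contracting segments, and adapts Gou\"ezel's
inductive construction of pivotal times. This gives a \emph{deviation
inequality}, that is, a uniform moment bound on Gromov products along the walk.
A theorem of Mathieu and Sisto \cite{MS20} turns this bound into a central limit
theorem. Both routes rest on pivotal times, which remain the usual tool for such
estimates, see for instance \cite{FT26,Pen26}.

\subsection*{General strategy}

We follow the second route, but reach the deviation inequality without large
Schottky sets, chains or pivots. Pivoting produces many Schottky steps lying
along a geodesic \emph{in the right order}. For a deviation inequality it is
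enough to have \emph{one} early step near the geodesic, and one step can be found
by counting.

To see how, take a free group of rank two and a random product
$x^{-1}w_1\cdots w_ky$ in which some of the $w_j$ are uniformly chosen among the
four letters. Such a letter survives in the reduced word as soon as it cancels
neither with the reduced product on its left nor with the one on its right. Given
everything on its left, the first cancellation has probability at most $1/4$.
Given everything on its right, so does the second. Up to exponentially unlikely
fluctuations, each kind thus affects at most a quarter of the letters, and some
letter survives. The dependence between the two kinds never has to be examined.

This count (Proposition~\ref{prop:key}) is, to our knowledge, new. It does not
give the large deviation bounds that pivoting provides. The other steps adapt
known arguments, which we credit where they occur and prove in full. We quote
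only basic CAT(0) geometry \cite[Chapters II.2 and II.8]{BH99} and classical
probability: Azuma's inequality, Kingman's subadditive theorem, and the central
limit theorem for i.i.d.\ real variables.

\subsection*{Structure of the text}

Section~\ref{sec:geom} contains all that we need about contracting isometries,
and Section~\ref{sec:dev} the counting argument. Theorems~\ref{thm:cv},
\ref{thm:uniq} and~\ref{thm:drift} are proved in Section~\ref{sec:rw}, and
Theorem~\ref{thm:clt} in Section~\ref{sec:clt}.

\section{Preliminaries on contracting isometries}\label{sec:geom}

Let $\gamma:\mathbb R\to X$ be a geodesic line, and write $\gamma(h(x))$ for the
point of $\gamma$ closest to $x$. The function $h$ is $1$-Lipschitz
\cite[II.2.4]{BH99}. For $C>0$, the line is \emph{$C$-contracting} if $h$ varies
by at most $C$ on each ball that misses $\gamma$. By continuity, we then have
\begin{equation}\label{eq:contr}
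d(x,x')\le d(x,\gamma)\ \Longrightarrow\ |h(x)-h(x')|\le C .
\end{equation}
An isometry is \emph{contracting} if it acts as a non-trivial translation on some
contracting line, called an axis. Two contracting isometries $g_1,g_2$ are
\emph{independent} if $d(g_1^mo,g_2^no)\to\infty$ as $|m|+|n|\to\infty$.

The first lemma is well known, compare \cite[Section 3]{BF09}.

\begin{lem}\label{lem:neck}
Let $\gamma$ be $C$-contracting. If $h(x)<t-2C$ and $h(y)>t+2C$, then $[x,y]$
passes within $2C$ of $\gamma(t)$.
\end{lem}

\begin{proof}
Put $r(\cdot)=d(\cdot,\gamma)$, and let $u,v\in X$ satisfy $h(v)-h(u)>2C$. By
\eqref{eq:contr}, the closed balls $B(u,r(u))$ and $B(v,r(v))$ are disjoint, and
$h$ increases by at least $h(v)-h(u)-2C$ along the part of $[u,v]$ between them.
Hence
\[
d(u,v)\ge r(u)+r(v)+h(v)-h(u)-2C .
\]
Choose $z\in[x,y]$ with $h(z)=t$. Adding this inequality for $(x,z)$ and for
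$(z,y)$ gives
\[
d(x,y)\ge r(x)+r(y)+h(y)-h(x)+2r(z)-4C .
\]
But $d(x,y)\le r(x)+r(y)+h(y)-h(x)$ by the triangle inequality, so $r(z)\le2C$.
\end{proof}

The second lemma is the ping-pong argument underlying the Schottky sets of
\cite{BMSS23} and \cite[Section 3]{Gou22}. Four elements will be enough.

\begin{lem}\label{lem:pp}
There exist $N\ge1$, $K\ge0$, a set $S=S^{-1}\subseteq\supp\mu^{*N}$ with four
elements, and pairwise disjoint subsets $(H_s)_{s\in S}$ of $X$, such that for
all $s\in S$ and $x,y\in X$,
\[
x\notin H_s\ \text{ and }\ y\notin H_{s^{-1}}
\quad\Longrightarrow\quad d(o,[x,sy])\le K .
\]
\end{lem}

\begin{proof}
Let $g_1,g_2\in G$ be independent, with $C$-contracting axes. For
$u\in\{g_1^{\pm1},g_2^{\pm1}\}$, parametrize the corresponding axis as
$\gamma_u$, with projection function $h_u$, in such a way that
\[
h_u(o)=0,\qquad h_{u^{-1}}=-h_u,\qquad h_u(ux)=h_u(x)+\ell_u
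\quad\text{with }\ell_u>0 .
\]
Let $D=\max_u|\gamma_u(0)|$. The point $\gamma_u(t)$ stays at bounded distance
from $u^{\lfloor t/\ell_u\rfloor}o$. By independence, we can therefore fix $t>2C$
such that the four points $\gamma_u(t)$ are more than $8C+2D$ apart. Set
$H_u=\{h_u>t+2C\}$.

These four sets are disjoint. Indeed, if $x\in H_u$, Lemma~\ref{lem:neck} gives
$z_u\in[o,x]$ within $2C$ of $\gamma_u(t)$, so that $|z_u|$ is within $2C+D$ of
$t$. If also $x\in H_v$, then $d(z_u,z_v)\le4C+2D$. Thus
$d(\gamma_u(t),\gamma_v(t))\le8C+2D$, and $u=v$.

By admissibility, there is $q\ge1$ with $\mu^{*q}(e)>0$. Let $m$ be a multiple of
$q$ such that $m\ell_u>2t+9C$ for all $u$. If $x\notin H_u$ and
$y\notin H_{u^{-1}}$, then $h_u(x)\le t+2C$ and $h_u(u^my)>t+7C$. By
Lemma~\ref{lem:neck}, the segment $[x,u^my]$ passes within $2C$ of
$\gamma_u(t+5C)$, hence within $K=t+7C+D$ of $o$.

Let $S$ consist of the elements $u^m$, which are distinct because $u^mo\in H_u$,
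and put $H_{u^m}=H_u$. Each $u$ lies in some $\supp\mu^{*n_u}$, so
$u^m\in\supp\mu^{*mn_u}$. Take $N=m\max_un_u$. Since $q$ divides $N-mn_u$, we
have $u^m\in\supp\mu^{*N}$.
\end{proof}

\section{Deviation inequalities}\label{sec:dev}

This section is the heart of the proof. We use Azuma's inequality \cite{Azu67}:
if $M_1,\dots,M_k$ are martingale differences with $|M_j|\le c$, then
$\Pb(\sum_jM_j\le-t)\le\exp(-t^2/(2kc^2))$ for all $t\ge0$. We keep the notation
of Lemma~\ref{lem:pp}.

\begin{prop}\label{prop:key}
There exist $A>0$ and $\rho\in(0,1)$ such that for all $x,y\in X$ and $n\ge0$,
\[
\Pb\big(d(Z_io,[x,Z_ny])>K\ \text{ for all }0\le i\le n\big)\le A\rho^n .
\]
\end{prop}

\begin{proof}
Let $\theta=\mu^{*N}$, $\alpha=\min_{s\in S}\theta(s)$ and
$k=\lfloor n/N\rfloor$. We bound the probability by $2e^{-\alpha^2k/2}$, and may
assume $k\ge1$. By conditioning on the last $n-kN$ increments and absorbing them
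into $y$, we may also assume $n=kN$. Group the increments into blocks
$w_j=Z_{(j-1)N}^{-1}Z_{jN}$, which are independent with law $\theta$, and set
\[
x_j=(w_1\cdots w_{j-1})^{-1}x,\qquad y_j=w_{j+1}\cdots w_k\,y
\qquad(1\le j\le k).
\]
We give each block a left score $U_j$ and a right score $V_j$. Both are zero if
$w_j\notin S$. If $w_j=s\in S$, then
\[
U_j=\begin{cases}+1/\theta(s)&\text{if }x_j\notin H_s,\\
-1/\theta(s)&\text{if }x_j\in H_s,\end{cases}
\qquad
V_j=\begin{cases}+1/\theta(s)&\text{if }y_j\notin H_{s^{-1}},\\
-1/\theta(s)&\text{if }y_j\in H_{s^{-1}}.\end{cases}
\]
If $U_j+V_j>0$, both scores are positive, so $d(o,[x_j,w_jy_j])\le K$ by
Lemma~\ref{lem:pp}. Translating by $Z_{(j-1)N}$, this reads
$d(Z_{(j-1)N}o,[x,Z_ny])\le K$. On the event of the statement we thus have
$U_j+V_j\le0$ for every $j$, and therefore
\[
\sum_{j=1}^kU_j\le0\qquad\text{or}\qquad\sum_{j=1}^kV_j\le0 .
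\]
Now $x_j$ depends only on the blocks before $w_j$, and $y_j$ only on the blocks
after it. Each of these points lies in at most one of the four sets $H_s$. Hence
\[
\E[U_j\mid w_1,\dots,w_{j-1}]\ge3-1=2,\qquad
\E[V_j\mid w_{j+1},\dots,w_k]\ge3-1=2 .
\]
After subtracting these conditional means, $U_1,\dots,U_k$ become martingale
differences bounded by $2/\alpha$. So do $V_k,\dots,V_1$, when the blocks are
revealed from right to left. By Azuma's inequality with $t=2k$, each of the two
alternatives has probability at most $e^{-\alpha^2k/2}$.
\end{proof}

The Gromov product is $(x|y)_z=\frac12(d(z,x)+d(z,y)-d(x,y))$. By the triangle
inequality, $0\le(x|y)_z\le d(z,[x,y])$. As in \cite{Cho22}, we bound it by the
length of an initial piece of the walk.

\begin{cor}\label{cor:dev}
Set $\kappa(R)=\sup_{x\in X,\,n\ge0}\Pb\big((x|Z_no)_o>R\big)$ and
$B_p=\sup_{x\in X,\,n\ge0}\|(x|Z_no)_o\|_{p}$.
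\begin{enumerate}
\item We have $\kappa(R)\to0$ as $R\to\infty$.
\item If $p\ge1$ and $\mu$ has finite $p$-th moment, then $B_p<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Fix $x$ and $n$, and let $T$ be the least $i\ge0$ with $d(Z_io,[x,Z_no])\le K$.
Then $T\le n$, and
\[
(x|Z_no)_o\le K+|Z_T|\le K+\sum_{i=1}^n|\omega_i|\,\mathbf 1_{T\ge i}.
\]
For $1\le i\le n$, Proposition~\ref{prop:key} applied to the first $i-1$
increments and to $y=\omega_i\cdots\omega_no$ gives
\[
\Pb(T\ge i\mid\omega_i,\dots,\omega_n)\le A\rho^{i-1}.
\]
Hence $\kappa(R)\le A\rho^k+\Pb(K+|\omega_1|+\dots+|\omega_k|>R)$ for every $k$,
which proves the first point. As the conditioning includes $\omega_i$, we also
get $\E[|\omega_i|^p\mathbf 1_{T\ge i}]\le A\rho^{i-1}\,\E|\omega_1|^p$. The
second point follows from Minkowski's inequality.
\end{proof}

The reflected measure $\check\mu(g)=\mu(g^{-1})$ is admissible and has the same
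moments as $\mu$, so all our results apply to it. The corresponding objects are
denoted $\check\kappa$, $\check B_p$ and $\check\nu$. Note that $Z_n^{-1}$ has
law $\check\mu^{*n}$.

\section{Random walks in CAT(0) spaces}\label{sec:rw}

From now on, contracting isometries enter only through Corollary~\ref{cor:dev}
and the fact that the orbit $Go$ is unbounded.

\subsection{Convergence to the boundary}

For $\xi\in\Xb$, let $p_t\xi$ be the point at distance $\min(t,|\xi|)$ from $o$
on the geodesic from $o$ to $\xi$, where $|\xi|=\infty$ on $\bd X$. The maps
$p_t$ identify $\Xb$ with the inverse limit of the closed balls $B(o,t)$, and $G$
acts on $\Xb$ by homeomorphisms \cite[II.8.5--8.9]{BH99}. Since $X$ is complete,
the topology of $\Xb$ is therefore induced by the complete metric
\[
\delta(\xi,\eta)=\sum_{t=1}^\infty2^{-t}\,d(p_t\xi,p_t\eta).
\]
We begin with a standard comparison estimate, of the kind used in \cite{KM99}.

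\begin{lem}\label{lem:cone}
For all $R,\varepsilon>0$ there is $r>0$ such that, if $y,z\in X$ satisfy
$|y|\ge r$ and $(o|z)_y\le R$, then $|z|\ge1/\varepsilon$ and
$\delta(y,z)\le\varepsilon$.
\end{lem}

\begin{proof}
Assume $|y|>R$ and let $c=d(y,z)$. We have $2(|y|-|z|)\le c+|y|-|z|\le2R$, so
$|z|\ge|y|-R$. The comparison angle $\vartheta$ at $o$ between $y$ and $z$
satisfies
\[
4|y||z|\sin^2(\vartheta/2)=(c+|y|-|z|)(c-|y|+|z|)\le2R\cdot2|z| .
\]
By the CAT(0) inequality, $d(p_ty,p_tz)\le2t\sqrt{R/|y|}$ for $t\le|y|-R$. Thus
$\delta(y,z)\le4\sqrt{R/|y|}+\sum_{t>|y|-R}2t\,2^{-t}$, which tends to $0$ as
$|y|\to\infty$.
\end{proof}

Next, the classical argument for Ottaviani's maximal inequality lets us control
all times at once.

\begin{lem}\label{lem:max}
For all $x\in X$ and $R>0$, we have
$\Pb\big(\sup_n(x|Z_no)_o>2R\big)\le2\kappa(R)$.
\end{lem}

\begin{proof}
Let $\tau$ be the first $m$ with $(x|Z_mo)_o>2R$. For $m\le n$, the triangle
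inequality $d(x,Z_no)\le d(x,Z_mo)+d(Z_mo,Z_no)$ can be rewritten as
\[
(x|Z_mo)_o\le(x|Z_no)_o+(Z_m^{-1}o\,|\,Z_m^{-1}Z_no)_o .
\]
On $\{\tau=m\}$, one of the two terms on the right exceeds $R$. For the second,
this has probability at most $\kappa(R)$ given $\omega_1,\dots,\omega_m$. So for
every $n$,
\[
\Pb(\tau\le n)\le\kappa(R)+\sum_{m\le n}\Pb(\tau=m)\,\kappa(R)\le2\kappa(R).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cv}]
By admissibility, almost surely every element of $G$ occurs as a product of
consecutive increments. Since $Go$ is unbounded, the sequence $(Z_no)$ is almost
surely unbounded.

Let $\varepsilon>0$. Choose $R$ with $2\kappa(R)\le\varepsilon$, and let $r$ be
given by Lemma~\ref{lem:cone} for $2R$ and $\varepsilon$. The first time $\tau$
at which $|Z_\tau|\ge r$ is an almost surely finite stopping time. Apply
Lemma~\ref{lem:max} to the increments after $\tau$, with $x=Z_\tau^{-1}o$. With
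probability at least $1-\varepsilon$, we have $(o|Z_no)_{Z_\tau o}\le2R$ for all
$n\ge\tau$, and hence
\[
|Z_n|\ge1/\varepsilon\quad\text{and}\quad
\delta(Z_\tau o,Z_no)\le\varepsilon\qquad\text{for all }n\ge\tau .
\]
Take $\varepsilon=2^{-j}$ and use the Borel--Cantelli lemma. Almost surely,
$(Z_no)$ is a Cauchy sequence for $\delta$ and $|Z_n|\to\infty$, so it converges
to a point of $\bd X$.
\end{proof}

\subsection{Uniqueness of the stationary measure}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
The measure $\nu$ is stationary because
$z^+(\omega_1,\omega_2,\dots)=\omega_1z^+(\omega_2,\omega_3,\dots)$.

Let $R,\varepsilon,r$ be as in Lemma~\ref{lem:cone}. For $y\in X$ we have
$(o|Z_ny)_{Z_no}=(y|Z_n^{-1}o)_o$, so
\[
\Pb\big(\delta(Z_no,Z_ny)>\varepsilon\big)\le\check\kappa(R)+\Pb(|Z_n|<r).
\]
As $X$ is dense in $\Xb$, Fatou's lemma extends this to every $y\in\Xb$. Let
$n\to\infty$ and then $R\to\infty$. By Theorem~\ref{thm:cv}, $Z_ny\to z^+$ in
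probability for every $y\in\Xb$. If $\nu'$ is stationary and $F$ is bounded and
Lipschitz on $(\Xb,\delta)$, dominated convergence now gives
\[
\int F\,d\nu'=\int\E F(Z_ny)\,d\nu'(y)\longrightarrow\E F(z^+)=\int F\,d\nu .
\]
Such functions determine Borel probability measures on a metric space, so
$\nu'=\nu$.
\end{proof}

\subsection{Positive drift}

Write $d_{m,n}=d(Z_mo,Z_no)$ and $a_n=\E|Z_n|$. For $l\le m\le n$, consider the
\emph{defect}
\[
\Delta_{l,m,n}=d_{l,m}+d_{m,n}-d_{l,n}
=2\,(Z_m^{-1}Z_lo\,|\,Z_m^{-1}Z_no)_o\ \ge0 .
\]
It depends only on $\omega_{l+1},\dots,\omega_n$. The two points in the Gromov
product are independent, so conditioning on the first gives
\begin{equation}\label{eq:defect}
\|\Delta_{l,m,n}\|_p\le2B_p .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
We have $|Z_n|\ge|\omega_1|-|\omega_2\cdots\omega_n|$, and these two terms are
independent. So if the first moment is infinite, then $a_n=\infty$ for all
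$n\ge1$ and $\lambda=\infty$.

Otherwise, Kingman's theorem \cite{Kin68} applies to the integrable subadditive
cocycle $|Z_n|$ over the Bernoulli shift. It shows that $a_n/n$ has a finite
limit $\lambda$, and that $|Z_n|/n\to\lambda$ almost surely. By
\eqref{eq:defect} and induction on $k$, we have
$k(a_n-2B_1)\le a_{kn}\le ka_n$. Dividing by $k$ and letting $k\to\infty$ gives,
as in \cite[Section 3]{MS20},
\begin{equation}\label{eq:mean}
n\lambda\le a_n\le n\lambda+2B_1 .
\end{equation}
Finally $a_n\to\infty$, by Theorem~\ref{thm:cv} and Fatou's lemma. Hence
$\lambda>0$.
\end{proof}

\section{Central limit theorem}\label{sec:clt}

In this section $\mu$ has finite second moment. We first prove
Theorem~\ref{thm:clt}, and then identify the variance.

\subsection{Proof of the central limit theorem}

Set $Y_n=(|Z_n|-a_n)/\sqrt n$. By \eqref{eq:mean}, Theorem~\ref{thm:clt} follows
from the next two propositions. The first is proved by the dyadic approximation
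of Mathieu and Sisto \cite[Section 4]{MS20}. The idea of the second, that trivial
blocks create variance, also comes from their paper.

\begin{prop}\label{prop:gauss}
The limit $\sigma=\lim_n\|Y_n\|_2$ exists and is finite, and $Y_n$ converges in
law to $\mathcal N(0,\sigma^2)$.
\end{prop}

\begin{proof}
Cut the interval $[0,n]$ at the multiples of $2^j$, and let $\Sigma_{n,j}$ be the
sum of $d_{l,m}$ over the resulting pieces $[l,m]$. Put
$Y_{n,j}=(\Sigma_{n,j}-\E\Sigma_{n,j})/\sqrt n$, so that $Y_{n,j}=Y_n$ when
$2^j\ge n$.

The difference $\Sigma_{n,j}-\Sigma_{n,j+1}$ is a sum of defects, one for each
odd multiple of $2^j$ in $(0,n)$. There are at most $n2^{-j}$ of them, and they
are independent because they involve disjoint sets of increments. By
\eqref{eq:defect}, $\|Y_{n,j}-Y_{n,j+1}\|_2\le2B_2\,2^{-j/2}$. Summing the
geometric series,
\begin{equation}\label{eq:approx}
\|Y_n-Y_{n,j}\|_2\le\varepsilon_j:=7B_2\,2^{-j/2}
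\qquad\text{for all }n\ge1,\ j\ge0 .
\end{equation}

Fix $j$. Then $\Sigma_{n,j}$ is a sum of $\lfloor n2^{-j}\rfloor$ independent
copies of $|Z_{2^j}|$ and of a remainder that is bounded in $L^2$. Let
$\sigma_j^2=2^{-j}\Var|Z_{2^j}|$. As $n\to\infty$, we have
$\|Y_{n,j}\|_2\to\sigma_j$, and $Y_{n,j}$ converges in law to
$\mathcal N(0,\sigma_j^2)$ by the classical central limit theorem.

By \eqref{eq:approx}, the upper and lower limits of $\|Y_n\|_2$ lie within
$\varepsilon_j$ of $\sigma_j$ for every $j$. So they have a common finite value
$\sigma$, and $\sigma_j\to\sigma$. Again by \eqref{eq:approx}, for
$t\in\mathbb R$,
\[
\limsup_n\big|\E e^{itY_n}-e^{-\sigma_j^2t^2/2}\big|\le|t|\,\varepsilon_j .
\]
Letting $j\to\infty$ gives $\E e^{itY_n}\to e^{-\sigma^2t^2/2}$.
\end{proof}

\begin{prop}\label{prop:nondeg}
Let $q\ge1$ be such that $\beta=\mu^{*q}(e)>0$. Then
$\sigma^2\ge q\beta\lambda^2>0$.
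\end{prop}

\begin{proof}
Let $I$ be the number of $j\in\{1,\dots,k\}$ with $Z_{(j-1)q}=Z_{jq}$. It is
binomial with parameters $k$ and $\beta$, so $\Var I\le k\beta$. For each $j$,
conditionally on $Z_{(j-1)q}=Z_{jq}$, the element $Z_{kq}$ has law
$\mu^{*(k-1)q}$. Therefore
\[
\Cov(|Z_{kq}|,I)=-k\beta\,(a_{kq}-a_{(k-1)q}).
\]
The Cauchy--Schwarz inequality gives
$a_{kq}-a_{(k-1)q}\le\sqrt{q/\beta}\;\|Y_{kq}\|_2$. Taking Ces\`aro limits in
$k$, we obtain $q\lambda\le\sqrt{q/\beta}\;\sigma$.
\end{proof}

Such a $q$ exists by admissibility, so Theorem~\ref{thm:clt} is proved.

\subsection{Formula for the variance}

The expression for $\sigma^2$ in \cite[Section 5.4]{LeB23} involves Busemann
functions. For $\xi\in X$, let $b_\xi(z)=d(\xi,z)-|\xi|$. For each $z\in X$, this
extends continuously to $\xi\in\Xb$ \cite[II.8.13]{BH99}. Every $b_\xi$ is
$1$-Lipschitz, vanishes at $o$, and satisfies
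\begin{equation}\label{eq:cocycle}
b_{g\xi}(z)=b_\xi(g^{-1}z)-b_\xi(g^{-1}o).
\end{equation}
The formula $(\xi|\eta)_o=-\frac12\inf_{z\in X}(b_\xi(z)+b_\eta(z))$ extends the
Gromov product to a lower semicontinuous function $\Xb\times\Xb\to[0,\infty]$.
When $\eta=x\in X$ the infimum is attained at $z=x$, so
$b_\xi(x)=|x|-2(\xi|x)_o$. The function $\psi$ below, and the identity used to
centre the Busemann cocycle, are due to Benoist and Quint \cite{BQ16}.

\begin{prop}\label{prop:formula}
The function $\psi(\xi)=-2\int(\xi|\eta)_o\,d\check\nu(\eta)$ is bounded and
Borel on $\Xb$, and
\[
\sigma^2=\int_{G\times\bd X}
\big(b_\xi(g^{-1}o)-\psi(\xi)+\psi(g\xi)-\lambda\big)^2\,d\mu(g)\,d\nu(\xi).
\]
\end{prop}

\begin{proof}
By lower semicontinuity and Fatou's lemma,
$\|(\xi|Z_n^{-1}o)_o\|_2\le\check B_2$ for all $\xi\in\Xb$ and all $n$. The same
two facts, with Theorem~\ref{thm:cv} for $\check\mu$, show that
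$|\psi|\le2\check B_2$. They also show that $\psi$ is upper semicontinuous, hence
Borel. By \eqref{eq:cocycle},
\[
b_\xi(g^{-1}o)-2(g\xi|\eta)_o=\inf_z\big(b_\xi(z)+b_\eta(gz)\big)
=b_\eta(go)-2(\xi|g^{-1}\eta)_o .
\]
Integrate against $d\mu(g)\,d\check\nu(\eta)$, under which $g^{-1}\eta$ has law
$\check\nu$. With $c=\iint b_\eta(go)\,d\mu(g)\,d\check\nu(\eta)$, we find that
\[
\varphi(g,\xi)=b_\xi(g^{-1}o)-\psi(\xi)+\psi(g\xi)-c
\]
satisfies $\int\varphi(g,\xi)\,d\mu(g)=0$ for every $\xi$.

Let $\xi$ have law $\nu$ and be independent of the walk, and put
$\xi_i=\omega_{i+1}\cdots\omega_n\xi$. Each $\xi_i$ has law $\nu$, and
$\varphi(\omega_i,\xi_i)$ has mean zero given $\omega_{i+1},\dots,\omega_n,\xi$.
These $n$ variables are thus orthogonal, and their sum $W_n$ satisfies
$\E W_n=0$ and $\E W_n^2=n\iint\varphi^2\,d\mu\,d\nu$. By \eqref{eq:cocycle}, the
sum telescopes:
\begin{align*}
W_n&=b_\xi(Z_n^{-1}o)-\psi(\xi)+\psi(Z_n\xi)-nc\\
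&=|Z_n|-nc-\big[\,2(\xi|Z_n^{-1}o)_o+\psi(\xi)-\psi(Z_n\xi)\,\big].
\end{align*}
The bracket is bounded in $L^2$, uniformly in $n$. Comparing means gives
$c=\lambda$, and comparing variances gives
$\iint\varphi^2\,d\mu\,d\nu=\lim_n\frac1n\Var|Z_n|=\sigma^2$.
\end{proof}

\end{document}
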